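\documentclass[aps,prl,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp bounds on the breathing period of trapped one-dimensional bosons for arbitrary repulsive interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The lowest frequency of internal motion of $N$ one-dimensional bosons with $\delta$-repulsion in a harmonic trap of frequency $\omega_0$ is proved to lie strictly between $\sqrt3\,\omega_0$ and $2\omega_0$, for every $N\geq2$ and every finite, nonzero interaction strength. Both constants are optimal. Interactions therefore lengthen the period of small breathing oscillations by less than $2/\sqrt3-1\approx15.5\%$, and this value is approached throughout the Thomas-Fermi regime. The two crossovers of the period are derived from the many-body Hamiltonian, and the lower bound is extended to every trap that is at least as convex as the harmonic one.
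\end{abstract}

\maketitle

Ultracold atoms in tight waveguides realize the Lieb-Liniger gas \cite{LL}, whose dynamics has been probed in the quantum Newton's cradle \cite{cradle} and through breathing oscillations \cite{Moritz,Haller,Fang}. In a trap of frequency $\omega_0$, the breathing frequency is $2\omega_0$ both for free bosons and in the impenetrable Tonks-Girardeau (TG) limit \cite{Girardeau}. Between these limits it is observed to dip to about $\sqrt3\,\omega_0$ \cite{Haller}, the value predicted by hydrodynamics for the Thomas-Fermi (TF) regime \cite{Menotti}.

Apart from the case of two particles \cite{Busch}, no exact solution is available at intermediate coupling. G\"okmen and Yalabik \cite{source} simulated a cradle of three bosons, found two crossovers in its period with a largest deviation of $5.8\%$, and related them to those of the breathing mode. That mode has been computed for a few particles \cite{Schmitz,Tschischik} and perturbatively near the TG limit \cite{Zhang}. Tschischik {\em et al.} \cite{Tschischik} extrapolated its minimum frequency to $\sqrt3\,\omega_0$ from up to seven bosons on a lattice. The most complete picture is due to Gudyma {\em et al.} \cite{Gudyma}, who combined a sum rule with Monte Carlo data for up to $25$ particles and with the Hartree and local density approximations.

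Sum rules bound the lowest frequency only from above \cite{Stringari,DeRosi}, and they do not see levels to which the chosen probe does not couple. Rigorous derivations of the spectrum of trapped Bose gases concern large-$N$ scaling limits \cite{Grech,Nam}. It appears to have remained open how far the exact frequency can drop. In this Letter the question is answered by three results: optimal bounds valid for all $N$ and all couplings, a proof of the two crossovers and of the plateau between them, and an extension to anharmonic traps.

\paragraph{Model and the main results.} In units $\hbar=m=\omega_0=1$, the Hamiltonian of $N\geq2$ bosons is
\begin{equation}\label{H}
\mathcal H=-\tfrac12\nabla^2+V(\mathbf x)+c\sum_{i<j}\delta(x_i-x_j),
\end{equation}
with $V=\sum_k v(x_k)$ and $0<c<\infty$. It is defined by its quadratic form on symmetric functions. Its levels, counted with multiplicity, are $E_0<E_1\leq E_2\leq\cdots$. The eigenfunctions $\Psi_n$ are taken real and orthonormal, and $\Omega_n=E_n-E_0$.

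For $v(x)=x^2/2$ the center of mass separates and oscillates with period $\tau_0=2\pi$ in any state \cite{Kohn}. Interactions affect only the relative coordinates $y_k=x_k-N^{-1}\sum_jx_j$. A weak change of the trap strength couples to them through $Q=|\mathbf y|^2/2$. The breathing frequency $\Omega_B$ is defined as the smallest $\Omega_n>0$ with $\langle\Psi_n|Q|\Psi_0\rangle\neq0$. Two breathing cycles take the time $\tau=4\pi/\Omega_B$, which equals $\tau_0$ for free bosons. The following statements will be proved.

(I) {\em In the harmonic trap, for all $N$ and $c$, $\Omega_1=1$ and}
\begin{equation}\label{main}
\sqrt3<\Omega_2\leq\Omega_B<2 .
\end{equation}

(II) {\em In the harmonic trap, $\Omega_2$ and $\Omega_B$ both tend}
\begin{equation}\label{cross}
\begin{array}{ll}
\text{to }2 & \text{if } Nc\to0,\\
\text{to }\sqrt3\quad & \text{if } Nc\to\infty\text{ and } c/\sqrt N\to0,\\
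\text{to }2 & \text{if } c\to\infty\text{ at fixed }N.
\end{array}
\end{equation}
{\em In particular, neither constant in Eq.~\eqref{main} can be improved.}

(III) {\em If $w(x)=v(x)-x^2/2$ is any convex function on $\mathbb R$, then $\Omega_1\geq1$ and $\Omega_2\geq\sqrt3$ for all $N$ and $c$.}

The upper bound in Eq.~\eqref{main} is the known third-moment sum rule \cite{Stringari,DeRosi}, and the limits at fixed $N$ are also known. The new content is the lower bound and what follows from it. Until stated otherwise, $w$ is assumed smooth and convex with $w'$ and $w''$ bounded, which includes the harmonic case $w=0$.

\paragraph{Removal of the cusps.} For a pair $i,j$, write $r=x_i-x_j$ and $\alpha=\mathbf e_i-\mathbf e_j$, where $\mathbf e_k$ are the coordinate unit vectors. Let $J=\frac c2\sum_{i<j}|r|$ and $b=\nabla J$, so that
\begin{equation}\label{b}
b=\frac c2\sum_{i<j}\alpha\,\mathrm{sgn}\,r,\qquad
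\partial_lb_k=c\sum_{i<j}\alpha_k\alpha_l\,\delta(r).
\end{equation}
The length $|b|$ is the same for all orderings of the particles. The substitution $\Psi_n=e^J\phi_n$ cancels the $\delta$-potential and gives
\begin{equation}\label{phi}
-\tfrac12\nabla^2\phi_n-b\cdot\nabla\phi_n+\left(V-\tfrac12|b|^2-E_n\right)\phi_n=0 .
\end{equation}
The coefficients are locally bounded. Hence $\phi_n$ belongs to the Sobolev space $W^{2,p}_{\rm loc}$ for every $p<\infty$, and $\phi_0>0$ by Harnack's inequality \cite{GT}.

Bose symmetry supplies one more derivative. Since $\alpha\cdot\nabla\phi_n$ vanishes on the plane $r=0$, no $\delta$-term arises when $b\cdot\nabla\phi_n$ is differentiated. Thus $\partial_k\phi_n$ solves Eq.~\eqref{phi} with the source $-v'(x_k)\phi_n$, and $\phi_n\in W^{3,p}_{\rm loc}\subset C^2$. Define
\begin{equation}
U=-\ln\phi_0,\qquad A_{kl}=\partial_k\partial_lU,\qquad f_n=\Psi_n/\Psi_0 .
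\end{equation}
The matrix $A$ is continuous. Away from the collision planes it is the Hessian of $-\ln\Psi_0$.

Let $\av{\cdot}$ denote the average with weight $\Psi_0^2$, and let $\|u\|^2=\av{|u|^2}$ for scalars and vectors. The operator
\begin{equation}\label{L}
L=-\tfrac12\nabla^2+(\nabla U-b)\cdot\nabla
\end{equation}
is the transform $\Psi_0^{-1}(\mathcal H-E_0)\Psi_0$. It satisfies $Lf_n=\Omega_nf_n$ and $\av{\eta Lu}=\frac12\av{\nabla\eta\cdot\nabla u}$. It will also be applied to functions without Bose symmetry, and componentwise to vectors.

No terms at infinity arise in the integrations by parts below, for the following reason. On a ball around $\mathbf x$ of radius $1/(1+|\mathbf x|)$, rescaled to unit size, Eq.~\eqref{phi} has coefficients bounded uniformly in $\mathbf x$. By Harnack's inequality, $\Psi_0$ is comparable to a constant there. The interior estimates \cite{GT} then bound the $L^p$ means of the first three derivatives of $U$ by a power of $1+|\mathbf x|$. They bound those of $f_n$ by such a power times the $L^2$ mean of $f_n$ on the doubled ball. Moreover, all moments of $\Psi_n^2$ are finite, as usual for a confining potential. Any expression that is at most quadratic in the $f_n$ and their first three derivatives, and polynomial in $\mathbf x$ and the first three derivatives of $U$, is therefore integrable against $\Psi_0^2$. Smooth cutoffs can thus be inserted and removed.

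For $n=0$, Eq.~\eqref{phi} reads
\begin{equation}\label{riccati}
\tfrac12\nabla^2U=\tfrac12|\nabla U|^2-b\cdot\nabla U-V+\text{const}.
\end{equation}
Differentiating it, and applying $L$ to $x_k$, gives
\begin{equation}\label{force}
L\,\partial_kU=v'(x_k),\qquad Lx_k=\partial_kU-b_k .
\end{equation}
Similarly, for a symmetric function $f\in W^{3,p}_{\rm loc}$,
\begin{equation}\label{inter}
\nabla(Lf)=(L+A)\nabla f .
\end{equation}
In both cases the $\delta$-terms of Eq.~\eqref{b} drop out by symmetry. Relation \eqref{inter} underlies the method of Bakry and \'Emery and of Helffer and Sj\"ostrand \cite{BE,HS}, which has been applied to ordered classical gases in Ref.~\cite{CL}.

\paragraph{Convexity of the ground state.} The first step is the matrix inequality
\begin{equation}\label{convex}
A(\mathbf x)\geq1\quad\text{for all }\mathbf x .
\end{equation}
For the untrapped gas on a ring, log-concavity of $\Psi_0$ within an ordered sector was obtained recently by Huang and Zhu \cite{Huang}. The proof given here for the trap uses Korevaar's concavity maximum principle \cite{Korevaar}.

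Set $g_k=\partial_kU-x_k$. By Eq.~\eqref{force},
\begin{equation}\label{g}
(L+1)g_k=w'(x_k)+b_k .
\end{equation}
Let $K_0$ bound the modulus of the right side. Multiplying by the positive part of $\pm g_k-K_0$ and averaging shows that $|g_k|\leq K_0$. Hence $|\nabla U-\mathbf x|\leq K=\sqrt NK_0$.

Next, $g_i-g_j$ vanishes at $r=0$, and $(L+1)(g_i-g_j)\geq0$ for $r>0$ by Eq.~\eqref{g}. Multiplying by the negative part of $g_i-g_j$ and averaging over this half space shows that $g_i\geq g_j$ there. That is,
\begin{equation}\label{order}
\partial_iU-\partial_jU\geq x_i-x_j\quad\text{for }x_i\geq x_j .
\end{equation}
It follows that $b\cdot\nabla U=h(\nabla U)$, where $h(p)=\frac c2\sum_{i<j}|p_i-p_j|$ is convex and Lipschitz. The discontinuous coefficient has now disappeared from Eq.~\eqref{riccati}, which holds at every point.

Fix $0<\kappa<1$ and $0<\epsilon<1$. For $a,z\in\mathbb R^N$, put $P(a)=\sqrt{1+|a|^2}$ and
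\begin{equation}
F=U(a+z)+U(a-z)-2U(a)-\kappa|z|^2+2\epsilon P(a).
\end{equation}
The bound on $\nabla U-\mathbf x$ gives
\begin{equation}\label{coercive}
F\geq(1-\kappa)|z|^2-2K|z|+2\epsilon P(a),
\end{equation}
so $F$ attains its minimum. At the minimum, write $q=\nabla U(a)$ and $p=q-\epsilon\nabla P(a)$. Stationarity implies $\nabla U(a\pm z)=p\pm\kappa z$. Equation \eqref{riccati} then yields
\begin{equation}
\begin{split}
0\leq\tfrac12\nabla_a^2F={}&|p|^2-|q|^2+\kappa^2|z|^2+\epsilon\nabla^2P\\
&-[h(p+\kappa z)+h(p-\kappa z)-2h(q)]\\
&-[V(a+z)+V(a-z)-2V(a)].
\end{split}
\end{equation}
The last bracket is at least $|z|^2$. The first bracket is at least $2h(p)-2h(q)\geq-C\epsilon$, where $C$ denotes constants independent of $\epsilon$. Also $\nabla^2P\leq N$. Finally $|p|^2-|q|^2\leq2K\epsilon+\epsilon^2$, because $|q-a|\leq K$, $a\cdot\nabla P\geq0$ and $|\nabla P|\leq1$.

Therefore $(1-\kappa^2)|z|^2\leq C\epsilon$ at the minimum, and Eq.~\eqref{coercive} gives $\min F\geq-C\sqrt\epsilon$. Letting $\epsilon\to0$ and then $\kappa\to1$ proves $U(a+z)+U(a-z)-2U(a)\geq|z|^2$ for all $a$ and $z$. This is Eq.~\eqref{convex}.

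As a first consequence, Eq.~\eqref{inter} gives $\Omega_1\|\nabla f_1\|^2=\av{\nabla f_1\cdot(L+A)\nabla f_1}\geq\|\nabla f_1\|^2$, so that $\Omega_1\geq1$. Define the quadratic form
\begin{equation}
\mathcal S[u]=\av{\nabla u\cdot A\nabla u}.
\end{equation}
The variational principle for $\Omega_1$ shows that
\begin{equation}\label{sym}
\mathcal S[s]\geq\|\nabla s\|^2\geq2\|s\|^2
\end{equation}
for every symmetric function $s$ with $\av{s}=0$.

\paragraph{Squared frequencies.} Convexity by itself yields the frequency $1$. To reach $\sqrt3$, the operator $L+A$ is squared. Let $f$ be either $Q$ or a finite linear combination of the $f_n$, and let $\xi=\nabla f$. The central identity is
\begin{equation}\label{identity}
\|(L+A)\xi\|^2=\sum_k\left\{\av{v''(x_k)\xi_k^2}+\mathcal S[\xi_k]\right\}+\|L\xi\|^2 .
\end{equation}
If $\xi$ is viewed as a displacement of the particles, the three terms represent the stiffness due to the trap, to the pressure, and to quantum motion.

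To prove it, differentiate the first of Eqs.~\eqref{force}. In the sense of distributions,
\begin{equation}
\begin{split}
\tfrac12\nabla^2A_{kl}={}&(\nabla U-b)\cdot\nabla A_{kl}+(A^2)_{kl}\\
&-v''(x_k)\delta_{kl}-c\sum_{i<j}\delta(r)\,\alpha_l(A\alpha)_k .
\end{split}
\end{equation}
Multiply by $\Psi_0^2\xi_k\xi_l$, sum over $k$ and $l$, and integrate. The contact term vanishes because $\alpha\cdot\xi=0$ at $r=0$. With $\nabla\Psi_0^2=-2(\nabla U-b)\Psi_0^2$, what remains is
\begin{equation}\label{step1}
\tfrac12\sum_{k,l}\av{\nabla A_{kl}\cdot\nabla(\xi_k\xi_l)}=\sum_k\av{v''(x_k)\xi_k^2}-\|A\xi\|^2 .
\end{equation}
On the other hand,
\begin{equation}\label{step2}
\begin{split}
2\av{L\xi\cdot A\xi}&=\sum_{k,l}\av{\nabla\xi_k\cdot\nabla(A_{kl}\xi_l)}\\
&=\sum_k\mathcal S[\xi_k]+\tfrac12\sum_{k,l}\av{\nabla A_{kl}\cdot\nabla(\xi_k\xi_l)},
\end{split}
\end{equation}
where $\partial_l\xi_k=\partial_k\xi_l$ was used. Inserting Eq.~\eqref{step1} in Eq.~\eqref{step2} and adding $\|L\xi\|^2+\|A\xi\|^2$ gives Eq.~\eqref{identity}.

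The pressure term is controlled by force balance. Multiplying the first of Eqs.~\eqref{force} by a test function $\eta$ and averaging gives
\begin{equation}\label{stein}
\av{\nabla\eta\cdot A\mathbf e_k}=2\av{\eta\,v'(x_k)} .
\end{equation}
For the harmonic trap this says that $A/2$ is a Stein kernel of $\Psi_0^2$ \cite{Fathi}.

Let $u$ be a compactly supported $C^1$ function that is odd under $x_i\leftrightarrow x_j$. Then $\eta=u^2/r$ is Lipschitz, and
\begin{equation}
\begin{split}
&\nabla u\cdot A\nabla u-\nabla\eta\cdot A\alpha\\
&\qquad=\left(\nabla u-\frac ur\alpha\right)\cdot A\left(\nabla u-\frac ur\alpha\right)\geq0
\end{split}
\end{equation}
by Eq.~\eqref{convex}. Averaging and using Eq.~\eqref{stein}, one finds
\begin{equation}\label{odd}
\mathcal S[u]\geq2\left\langle u^2\,\frac{v'(x_i)-v'(x_j)}{x_i-x_j}\right\rangle\geq2\|u\|^2 .
\end{equation}
Since $f$ is symmetric, the relative displacement $u_{ij}=\xi_i-\xi_j$ is odd under exactly this exchange. After removal of a symmetric cutoff, Eq.~\eqref{odd} therefore applies to every $u_{ij}$.

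Now let $s=\sum_k\xi_k$, and choose a nonzero combination $f$ of $f_1$ and $f_2$ for which $\av s=0$. (Imposing a zero mean on the gradient is a device known from Ref.~\cite{CFM}.) Every quadratic form $\mathcal Q$ obeys
\begin{equation}\label{split}
N\sum_k\mathcal Q[\xi_k]=\mathcal Q[s]+\sum_{i<j}\mathcal Q[u_{ij}].
\end{equation}
Equations \eqref{sym} and \eqref{odd} thus give $\sum_k\mathcal S[\xi_k]\geq2\|\xi\|^2$. The fields $\nabla f_1$ and $\nabla f_2$ are orthogonal eigenvectors of $L+A$, so the left side of Eq.~\eqref{identity} is at most $\Omega_2^2\|\xi\|^2$. Since $v''\geq1$,
\begin{equation}\label{lower}
\Omega_2^2\geq3+\frac{\|L\xi\|^2}{\|\xi\|^2}>3 .
\end{equation}
The last inequality is strict because $L\xi=0$ would make $\xi$ constant. By symmetry $\av{\xi_k}=\av s/N=0$, so $\xi$ would then vanish.

The extra assumptions on $w$ can now be removed. A convex $w$ is the increasing limit of convex Lipschitz functions. By mollification, each of these is a uniform limit of functions of the class treated above. The levels are continuous under uniform limits. They also converge under increasing limits, by monotone convergence of quadratic forms with compact resolvent \cite{Simon}. This proves (III).

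\paragraph{Period of the motion.} From here on the trap is harmonic. The dipole mode of the center of mass has frequency $1$. By Eq.~\eqref{lower} it must be the level $\Omega_1$, and every other excitation energy exceeds $\sqrt3$. The operator $Q$ does not excite the center of mass, so $\Omega_B\geq\Omega_2$.

For the upper bound, consider the moments $m_j=\sum_{n\geq1}\Omega_n^j\av{f_nQ}^2$, which satisfy $\Omega_B^2\leq m_3/m_1$. Here $m_1=\frac12\|\mathbf y\|^2$. The function $LQ=\mathbf y\cdot\nabla U-J-(N-1)/2$ lies in the form domain of $L$, so $m_3=\frac12\|(L+A)\mathbf y\|^2$. Equation \eqref{stein} gives $\mathcal S[y_k]=2\|y_k\|^2$. Hence, by Eq.~\eqref{identity},
\begin{equation}\label{upper}
\Omega_B^2\leq3+\frac{\|L\mathbf y\|^2}{\|\mathbf y\|^2}.
\end{equation}

Let $E_{\rm kin}$, $E_{\rm pot}$ and $E_{\rm int}$ be the ground-state averages of the three terms of Eq.~\eqref{H}. Let $\Pi$ be the projection orthogonal to $(1,\dots,1)$, so that $\mathbf y=\Pi\mathbf x$ and $\Pi b=b$. By Eq.~\eqref{force}, $L\mathbf y=\Pi\nabla U-b$ and $L\Pi\nabla U=\mathbf y$. Moreover $\av{(\nabla U-b)\cdot b}=\frac12\av{\nabla\cdot b}=E_{\rm int}$. These relations give the virial theorem
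\begin{equation}\label{virial}
\|L\mathbf y\|^2=\av{L\mathbf y\cdot(\Pi\nabla U-b)}=\|\mathbf y\|^2-E_{\rm int}.
\end{equation}
Since $\Psi_0>0$ on the collision planes, $E_{\rm int}>0$, and so $\Omega_B<2$. This completes the proof of (I). In terms of the period it reads
\begin{equation}\label{period}
0<\frac{\tau-\tau_0}{\tau_0}<\frac2{\sqrt3}-1\approx0.155 .
\end{equation}

\paragraph{The two crossovers.} Consider weak coupling first, with $\beta=(N-1)c<2$. A level with $1<\Omega_n<2$ cannot contain a center-of-mass excitation. Thus $f_2$ depends only on $\mathbf y$, and Eq.~\eqref{lower} holds with $f=f_2$ and $s=0$.

For a given pair, let a prime denote $\frac12\alpha\cdot\nabla$, so that $r'=1$. Then $(\Psi_0^2)'=-D\Psi_0^2$ with $D=\alpha\cdot(\nabla U-b)$. Equation \eqref{order} and $|\alpha\cdot b|\leq\beta$ imply $D/r\geq1-\beta/|r|$. For an odd function $u$ as in Eq.~\eqref{odd} and $0<\theta<1$, expand $\|u'-\theta u/r\|^2\geq0$ and integrate $(u^2/r)'$ by parts. This gives
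\begin{equation}
\begin{split}
\av{uLu}\geq\|u'\|^2&\geq\theta\left\langle u^2\left[\frac{1-\theta}{r^2}+1-\frac\beta{|r|}\right]\right\rangle\\
&\geq\theta\left[1-\frac{\beta^2}{4(1-\theta)}\right]\|u\|^2 .
\end{split}
\end{equation}
With $\theta=1-\beta/2$, the Schwarz inequality yields $\|Lu_{ij}\|\geq(1-\beta/2)^2\|u_{ij}\|$. By Eqs.~\eqref{split} and \eqref{lower},
\begin{equation}
\Omega_2^2\geq3+\left[1-\tfrac12(N-1)c\right]^4 .
\end{equation}
This proves the first line of Eq.~\eqref{cross}, uniformly in $N$.

For the second line, note that $\|L\mathbf y\|^2\leq\|\nabla U-b\|^2=2E_{\rm kin}$ and $\|\mathbf y\|^2=2E_{\rm pot}-\frac12$. Equations \eqref{main} and \eqref{upper} combine into
\begin{equation}\label{squeeze}
3<\Omega_2^2\leq\Omega_B^2\leq3+\frac{4E_{\rm kin}}{4E_{\rm pot}-1}.
\end{equation}
It remains to show that the kinetic energy is negligible. This follows from the TF asymptotics of the ground-state energy, due to Lieb, Seiringer and Yngvason \cite{LSY}. A short version of their cell argument is included for completeness.

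Define $\mu$ and $R$ by $R^2=2\mu$ and $N=4\mu R/(3c)$. The assumed limit means that $\mu\to\infty$ and $c^2/\mu\to0$, and it forces $N\to\infty$. Placing all particles in a normalized orbital $R^{-1/2}\chi(x/R)$, with $\chi$ smooth and compactly supported, gives
\begin{equation}
\frac{E_0}{\mu N}\leq\int\left(t^2\chi^2+\tfrac23\chi^4\right)dt+O(\mu^{-2}).
\end{equation}
Letting $\chi^2$ approach $\frac34(1-t^2)$ on $[-1,1]$ shows that $E_0\leq[\frac35+o(1)]\mu N$.

For a matching lower bound, let $\mathcal H'$ be $\mathcal H$ with half of the kinetic energy removed. Fix an integer $M\geq1$, and divide the line into cells of length $\ell=Mc/\mu$ with Neumann conditions. Let $e_n$ be the lowest energy of $n$ particles in one cell, with the halved kinetic energy and without the trap. Let $\sigma\leq1$ be the maximum of $1-x^2/R^2$ on the cell. Then
\begin{equation}\label{cells}
\mathcal H'\geq\mu N+\sum_{\rm cells}\min_{n\geq0}\,(e_n-\sigma\mu n).
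\end{equation}
Cells with $\sigma\leq0$ contribute zero.

The dimensionless coupling in a cell is $c\ell=Mc^2/\mu\to0$. First-order perturbation theory therefore gives $e_n/\mu\to n(n-1)/(2M)$ for each fixed $n$. For $n\geq n_0=4M+2$, split the particles into groups of $n_0$ and drop the repulsion between groups. This gives $e_n\geq ne_{n_0}/(2n_0)$, which eventually exceeds $\mu n$. Only the finitely many values $n<n_0$ thus matter, and for $\sigma>0$ the minimum in Eq.~\eqref{cells} is at least $-\mu[\frac M2(\sigma+\frac1{2M})^2+o(1)]$, uniformly in the cell. Since $R/\ell=3N/(4M)\to\infty$, the sum over cells is a Riemann sum, and
\begin{equation}
\frac{\mathcal H'}{\mu N}\geq1-\frac38\int_{-1}^1\left(1-t^2+\frac1{2M}\right)^2dt-o(1).
\end{equation}
Letting $M\to\infty$ afterwards gives $E_0-\frac12E_{\rm kin}\geq[\frac35-o(1)]\mu N$.

The two bounds show that $E_0/(\mu N)\to\frac35$ and $E_{\rm kin}=o(\mu N)$. Equation \eqref{virial} implies $E_{\rm int}\leq2E_{\rm pot}$, so $E_{\rm pot}\geq(E_0-E_{\rm kin})/3\geq[\frac15-o(1)]\mu N$. The right side of Eq.~\eqref{squeeze} therefore tends to $3$, which proves the second line of Eq.~\eqref{cross}.

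Finally, as $c\to\infty$ at fixed $N$, the quadratic forms increase to that of impenetrable bosons, and the levels converge \cite{Simon}. The limiting spectrum is that of $N$ free fermions \cite{Girardeau}, for which $\Omega_2=2$. Together with Eq.~\eqref{main}, this completes the proof of (II).

\paragraph{The structure factor.} Result (I) concerns the whole spectrum, so it constrains every probe of the ground state. Bragg spectroscopy measures
\begin{equation}
S(k,\omega)=\sum_n|\av{f_n\rho_k}|^2\,\delta(\omega-\Omega_n),
\end{equation}
where $\rho_k=\sum_je^{-ikx_j}$. For $0<\omega\leq\sqrt3$, only $f_1=\sqrt{2/N}\sum_jx_j$ contributes. Gaussian integration by parts in the center-of-mass coordinate gives $\av{f_1\rho_k}=-ik\av{\rho_k}/\sqrt{2N}$. In this window, for all $k$, $N$ and $c$,
\begin{equation}
S(k,\omega)=\frac{k^2}{2N}\,|\av{\rho_k}|^2\,\delta(\omega-1),
\end{equation}
which is fixed by the static density profile. By (II), no larger window is free of internal excitations for all $N$ and $c$.

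\paragraph{Conclusion.} The hydrodynamic value $\sqrt3\,\omega_0$ has been shown to be an exact lower bound on all internal excitation frequencies of the harmonically trapped Lieb-Liniger gas. It is never attained, but it is approached throughout the range $N^{-1}\ll c\ll N^{1/2}$. For large $N$, the breathing period therefore rises from its free value, stays on a plateau, and returns in the TG limit. The supremum of its relative deviation is exactly $2/\sqrt3-1$.

These statements concern frequencies measured from the ground state, which govern small oscillations at zero temperature. A cradle released with large amplitude, as in Ref.~\cite{source}, also involves differences between excited levels, and these are not bounded here. Two further points are left open: whether $\Omega_B=\Omega_2$ always holds, and whether the return to $2\omega_0$ is uniform in $N$ as $c/\sqrt N\to\infty$.

\begin{thebibliography}{99}
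\bibitem{LL} E.~H. Lieb and W.~Liniger, Phys. Rev. \textbf{130}, 1605 (1963).
\bibitem{cradle} T.~Kinoshita, T.~Wenger, and D.~S. Weiss, Nature \textbf{440}, 900 (2006).
\bibitem{Moritz} H.~Moritz, T.~St\"oferle, M.~K\"ohl, and T.~Esslinger, Phys. Rev. Lett. \textbf{91}, 250402 (2003).
\bibitem{Haller} E.~Haller {\em et al.}, Science \textbf{325}, 1224 (2009).
\bibitem{Fang} B.~Fang, G.~Carleo, A.~Johnson, and I.~Bouchoule, Phys. Rev. Lett. \textbf{113}, 035301 (2014).
\bibitem{Girardeau} M.~Girardeau, J. Math. Phys. \textbf{1}, 516 (1960).
\bibitem{Menotti} C.~Menotti and S.~Stringari, Phys. Rev. A \textbf{66}, 043610 (2002).
\bibitem{Busch} T.~Busch, B.-G. Englert, K.~Rzazewski, and M.~Wilkens, Found. Phys. \textbf{28}, 549 (1998).
\bibitem{source} D.~E. G\"okmen and M.~C. Yalabik, arXiv:1902.04888.
\bibitem{Schmitz} R.~Schmitz, S.~Kr\"onke, L.~Cao, and P.~Schmelcher, Phys. Rev. A \textbf{88}, 043601 (2013).
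\bibitem{Tschischik} W.~Tschischik, R.~Moessner, and M.~Haque, Phys. Rev. A \textbf{88}, 063636 (2013).
\bibitem{Zhang} Z.~D. Zhang {\em et al.}, Phys. Rev. A \textbf{89}, 063616 (2014).
\bibitem{Gudyma} A.~Iu. Gudyma, G.~E. Astrakharchik, and M.~B. Zvonarev, Phys. Rev. A \textbf{92}, 021601(R) (2015).
\bibitem{Stringari} S.~Stringari, Phys. Rev. Lett. \textbf{77}, 2360 (1996).
\bibitem{DeRosi} G.~De Rosi and S.~Stringari, arXiv:1608.08417.
\bibitem{Grech} P.~Grech and R.~Seiringer, Commun. Math. Phys. \textbf{322}, 559 (2013).
\bibitem{Nam} P.~T. Nam and A.~Triay, arXiv:2106.11949.
\bibitem{Kohn} W.~Kohn, Phys. Rev. \textbf{123}, 1242 (1961); L.~Brey, N.~F. Johnson, and B.~I. Halperin, Phys. Rev. B \textbf{40}, 10647 (1989).
\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order} (Springer, Berlin, 2001), Chaps.~8 and 9.
\bibitem{BE} D.~Bakry and M.~\'Emery, in {\em S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Mathematics Vol.~1123 (Springer, Berlin, 1985), p.~177.
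\bibitem{HS} B.~Helffer and J.~Sj\"ostrand, J. Stat. Phys. \textbf{74}, 349 (1994).
\bibitem{CL} D.~Chafa\"{\i} and J.~Lehec, arXiv:1805.00708.
\bibitem{Huang} B.~Huang and Z.~Zhu, arXiv:2611.16247, Supplemental Material, Sec.~S7.
\bibitem{Korevaar} N.~J. Korevaar, Indiana Univ. Math. J. \textbf{32}, 603 (1983).
\bibitem{Fathi} M.~Fathi, Ann. Probab. \textbf{47}, 2172 (2019).
\bibitem{CFM} D.~Cordero-Erausquin, M.~Fradelizi, and B.~Maurey, J. Funct. Anal. \textbf{214}, 410 (2004).
\bibitem{Simon} B.~Simon, J. Funct. Anal. \textbf{28}, 377 (1978).
\bibitem{LSY} E.~H. Lieb, R.~Seiringer, and J.~Yngvason, Commun. Math. Phys. \textbf{244}, 347 (2004).
\end{thebibliography}

\end{document}
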